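\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}\hspace*{1em}}{\qed\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[P\'olya's urn at linearity on infinite graphs]{P\'olya's urn with graph based interactions on infinite graphs: a criterion for convergence at linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any infinite connected graph of bounded degree, with a bin at each vertex. At each step, every edge adds a ball to one of its endpoints, chosen with probability proportional to its current number of balls. For finite graphs, Chen and Lucas proved that the normalized ball counts have a deterministic limit unless the graph is balanced-bipartite. We identify the corresponding condition for infinite graphs, in terms of a reversible random walk, and prove that it is necessary and sufficient. If $G$ is not \emph{balanced-bipartite at infinity}, then the urn converges almost surely, along a set of times of logarithmic density one, to a point that depends only on $G$. No times have to be excluded if $G$ is bipartite, is recurrent, or has short odd cycles everywhere. If $G$ is balanced-bipartite at infinity, then convergence fails for some bounded initial configuration. No symmetry or growth assumption is made. We also prove that the sublinear urn converges on every graph of bounded degree.
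\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G=(V,E)$ be an infinite connected graph with degrees at most $D$. Each vertex $i$ holds a bin, which starts with $B_i(0)\ge1$ balls. In step $n+1$, every edge $\{i,j\}$ hands a new ball to one of its endpoints. Given the past, the edges choose independently, and
\begin{equation}\label{model}
\P[\,\{i,j\}\text{ chooses }i\,]=\frac{B_i(n)}{B_i(n)+B_j(n)}.
\end{equation}
This is the linear case of the urn of Bena\"im, Benjamini, Chen and Lima \cite{BBCL}. The total number of balls is infinite, so we normalize by time and put $x_i(n)=B_i(n)/n$. We ask for which graphs $x(n)=(x_i(n))_{i\in V}$ converges coordinatewise. The initial configuration is called \emph{bounded} if $\sup_iB_i(0)<\infty$.

For finite graphs the answer is known. The limit set consists of equilibria of an ordinary differential equation (ODE) \cite{BBCL}. Chen and Lucas \cite{CL} proved that the limit is deterministic unless the graph is balanced-bipartite, that is, bipartite with classes of equal size. They also proved convergence on regular bipartite graphs, and Lima \cite{Lima} treated the remaining ones. See \cite{ABL} for finite hypergraphs.

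Work on infinite graphs has mostly concerned the companion WARM model \cite{HHKR}, in which the bins sit on the edges and the counts are raised to a power $\alpha$. For $\alpha<1$, its convergence on all graphs of bounded degree was conjectured and partly proved by Couzini\'e and Hirsch \cite{CH}, and was recently proved by Qin \cite{Qin}. Large $\alpha$ is treated in \cite{HHK}, and a study of the case $\alpha=1$ is announced in \cite{HHK2}. According to \cite{Qin}, Angel, Hermon and Yao also proved the conjecture of \cite{CH}, and showed that the urn of \cite{BBCL} converges on trees when $\alpha<1$. We know of no published result on (\ref{model}) for infinite graphs.

For $x\in[0,\infty)^V$ with $x_i+x_j>0$ on all edges, let
\[
g_i(x)=-1+\sum_{j\sim i}\frac1{x_i+x_j},\qquad F_i(x)=x_i\,g_i(x).
\]
We call $x$ an \emph{equilibrium} if $F(x)=0$. As in \cite{CL}, an equilibrium is \emph{non-unstable} if $g_i(x)\le0$ for all $i$. A non-unstable equilibrium $w$ always exists (Lemma \ref{existence}). We attach to it the numbers $k_i=-g_i(w)\ge0$, and the random walk $(X_n)$ on $G$ with conductances $(w_i+w_j)^{-2}$.

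\begin{definition}\label{bb}
The graph $G$ is \emph{balanced-bipartite at infinity} if there are disjoint sets $A,B\subset V$ with $\inf_Bw>0$ such that, with positive probability, the walk alternates between $A$ and $B$ from some time on and $\sum_nk_{X_n}<\infty$.
\end{definition}

The starting point of the walk is irrelevant, and by the next theorem so is the choice of $w$. On a finite graph the condition forces $(A,B)$ to be a bipartition and $k$ to vanish. Summing the equations $g_i(w)=0$ over $A$ and over $B$ then gives $\#A=\#B$, which explains the name.

We say that $x(n)$ converges to $v$ \emph{in logarithmic density} if
\[
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{|x_i(n)-v_i|}n=0\qquad\text{for all }i\in V.
\]
Equivalently, $x(n)\to v$ along a set of times of logarithmic density one. Our main result is the following.

\begin{theorem}\label{main}
The following are equivalent.
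\begin{enumerate}[(a)]
\item $G$ is not balanced-bipartite at infinity.
\item There is exactly one non-unstable equilibrium $v=v(G)$.
\item For every bounded initial configuration, $x(n)$ almost surely converges in logarithmic density to some point, possibly random.
\end{enumerate}
If these hold, then for every initial configuration $x(n)$ almost surely converges to $v$ in logarithmic density. If they fail, then for each $\varepsilon>0$ there is a bounded initial configuration for which convergence in logarithmic density has probability at most $\varepsilon$.
\end{theorem}

Thus the convergence to a random point of a continuum, found in \cite{CL,Lima}, has no counterpart on an infinite graph that is valid for all bounded initial configurations. For several large classes of graphs, the convergence in Theorem \ref{main} holds in the ordinary sense.

\begin{theorem}\label{ordinary}
Suppose that $G$ is not balanced-bipartite at infinity. Then $x(n)\to v(G)$ almost surely in each of the following cases.
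\begin{enumerate}[(i)]
\item $G$ is bipartite.
\item $G$ is recurrent for simple random walk.
\item $\sum_nk_{X_n}=\infty$ almost surely.
\item Every vertex lies on a closed walk of odd length at most $\ell$, and $B_i(0)\le b$ for all $i$. In this case, moreover,
\[
\sup_{i\in V}\ \sum_{n\ge1}\frac{\E(x_i(n)-v_i)^2}n\le C(D,\ell,b).
\]
\end{enumerate}
In cases (iii) and (iv) the hypothesis on $G$ holds automatically.
\end{theorem}

So on bipartite graphs, in particular on all trees and all connected subgraphs of $\Z^d$, and on recurrent graphs, (a) is equivalent to almost sure convergence from every bounded initial configuration. Case (iv) contains all non-bipartite quasi-transitive graphs, amenable or not. In two important cases the criterion can be read off directly.

\begin{corollary}\label{explicit}
A recurrent graph is balanced-bipartite at infinity if and only if it is bipartite and has an equilibrium with $\inf_ix_i>0$. A regular graph is balanced-bipartite at infinity if and only if, for some $A\subset V$, simple random walk has positive probability of alternating between $A$ and $V\setminus A$ from some time on.
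\end{corollary}

For example, take two disjoint edges $\{a,b\},\{a',b'\}$ of $\Z^d$ with $a,a'$ even, and replace them by $\{a,a'\},\{b,b'\}$. For $d=2$, the urn on the new graph converges almost surely to the constant $2$, from every initial configuration. For $d\ge3$, the walk uses the new edges only finitely often, and convergence fails from some bounded initial configuration.

The proof of Theorem \ref{main} rests on a limit set theorem that holds on every $G$.

\begin{theorem}\label{limitset}
For every initial configuration, almost surely, $F(x(n))\to0$ in logarithmic density.
\end{theorem}

Our last result shows that $\alpha=1$ is the smallest exponent at which convergence can fail.

\begin{theorem}\label{sublinear}
Let $0<\alpha<1$, and replace the counts in (\ref{model}) by their $\alpha$-th powers. Then $x(n)$ converges almost surely to a point with positive coordinates that depends only on $G$ and $\alpha$.
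\end{theorem}

The proofs for finite graphs use two Lyapunov functions, the potential of \cite{BBCL} and the entropy $\sum_iw_i\log x_i$ of \cite{CL}. On an infinite graph both sums diverge. Truncating them leaves a boundary term, which on a nonamenable graph is as large as the main term. Our main tool is an exponentially tilted version of each summand of the entropy. Its drift is bounded by a discrete Laplacian whose conductances do not depend on time, so the maximum principle can replace the summation over $V$.

We borrow three ideas. Absorbing quadratic gradient terms with an exponential test function is classical for quasilinear elliptic equations \cite{LU}. Comparing a solution with its translates in $L^1$ is the method of Kru\v zkov \cite{Kr}. Relaxation for most times, rather than for all times, is the point of view of Gallay and Slijep\v cevi\'c \cite{GS} on extended gradient systems in dimensions one and two.

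Section \ref{sec:prelim} sets up the dynamical approach, and Section \ref{sec:lyap} constructs the local Lyapunov function. Theorems \ref{limitset}, \ref{main}, \ref{ordinary} and \ref{sublinear} are proved in Sections \ref{sec:stationary}, \ref{sec:main}, \ref{sec:ordinary} and \ref{sec:sub}, in this order. Section \ref{sec:open} describes what is left undecided.

\section{The dynamical approach on an infinite graph}\label{sec:prelim}

From now on we fix an integer $n_0\ge1$ and use the normalization
\[
x_i(n)=\frac{B_i(n)}{n+n_0},\qquad \gamma_n=\frac1{n+n_0+1},\qquad \tau_n=\sum_{l<n}\gamma_l.
\]
This changes $x_i(n)$ by $O(1/n)$ and affects none of the statements. Fix $M\ge D+1$, and let
\[
\Delta=\{x\in[0,M]^V:\ x_i+x_j\ge\tfrac12\text{ for all }\{i,j\}\in E\},
\]
with the product topology. Unless stated otherwise, $c,C>0$ denote constants that depend only on $D$ and $M$. An equilibrium satisfies $x_i=\sum_{j\sim i}x_i/(x_i+x_j)$. Hence $x_i\le D$ and $x_i+x_j\ge1$, and the set $\Lambda$ of equilibria is a compact subset of $\Delta$.

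For $x\in[0,M]^V$, define
\[
T_i(x)=\inf\Big\{t>0:\ \sum_{j\sim i}\frac1{t+x_j}\le1\Big\}\in[0,D].
\]
The map $T$ is continuous and nonincreasing. The equation $x_i=T_i(x)$ says exactly that $g_i(x)\le0$ and $x_ig_i(x)=0$, and it implies $x_i+x_j\ge1$ for $j\sim i$. The fixed points of $T$ are therefore the non-unstable equilibria.

\begin{lemma}\label{existence}
Let $W\subset V$ be finite. Any prescribed values in $[0,M]$ outside $W$ extend to a point $x$ with $x_i=T_i(x)$ for $i\in W$. As $W\uparrow V$, every limit point of such extensions is a non-unstable equilibrium.
\end{lemma}

\begin{proof}
Use Brouwer's theorem on $[0,D]^W$, and then the continuity of $T$.
\end{proof}

Let $(\mathcal F_n)$ be the filtration of the urn, and let $I_i(n)=B_i(n+1)-B_i(n)\le D$. Then
\begin{equation}\label{sa}
x_i(n+1)-x_i(n)=\gamma_n\big(I_i(n)-x_i(n)\big),\qquad \E[I_i(n)-x_i(n)\,|\,\mathcal F_n]=F_i(x(n)).
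\end{equation}
Each step gives at most $D$ balls to a vertex, and at least one to the two endpoints of an edge together. Hence each inequality defining $\Delta$ holds for $x(n)$ when $n$ is large, and it holds for all $n$ if it holds for $n=0$. Also, the steps with $I_i(n)\neq0$ occur at distinct values of $B_i(n)$, so
\begin{equation}\label{squares}
\sum_n\frac{I_i(n)^2}{B_i(n)^2}\le\frac{2D^2}{B_i(0)}.
\end{equation}

\begin{lemma}\label{log}
For each $i$, the sequence $\log x_i(n)-\sum_{l<n}\gamma_lg_i(x(l))$ converges almost surely.
\end{lemma}

\begin{proof}
The increment of $\log B_i$ is $I_i/B_i+O(I_i^2/B_i^2)$. The conditional mean of $I_i(n)/B_i(n)$ is $(1+g_i(x(n)))/(n+n_0)$. By (\ref{squares}), the error terms are summable and the martingale part is bounded in $L^2$. Finally, both $1/(n+n_0)$ and the increment of $\log(n+n_0)$ equal $\gamma_n+O(\gamma_n^2)$.
\end{proof}

A \emph{solution} is a map $y:\R\to\Delta$ with $y_i'=F_i(y)$ for all $i$. Since $y_i(t)=y_i(0)\exp\int_0^tg_i(y)$, a coordinate of a solution vanishes either always or never. A \emph{stationary solution} is a random solution whose law is invariant under time shifts.

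Let $\hat x$ be the piecewise linear path with $\hat x(\tau_n)=x(n)$, constant for negative times. A \emph{limit solution} is a limit of $\hat x(t_l+\cdot)$ with $t_l\to\infty$, locally uniformly in each coordinate. Let $\mu_N$ be the probability measure that gives mass $\gamma_n/\tau_N$ to $x(n)$ for each $n<N$. The next lemma is standard in finite dimensions \cite{Ben,BS}.

\begin{lemma}\label{empirical}
Almost surely, the following hold. The shifts of $\hat x$ are relatively compact, and the limit solutions form a compact shift-invariant set of solutions. Every weak limit point $\mu$ of $(\mu_N)$ is the law at time $0$ of a stationary solution, and
\begin{equation}\label{meang}
\int g_i\,d\mu\le0\qquad\text{for all }i\in V.
\end{equation}
\end{lemma}

\begin{proof}
Each coordinate of $\hat x$ is bounded and Lipschitz, so the Arzel\`a--Ascoli theorem and a diagonal argument give compactness. The martingale $\sum_n\gamma_n(I_i(n)-\E[I_i(n)|\mathcal F_n])$ is bounded in $L^2$, and so it converges. Summing (\ref{sa}) then shows that limit solutions solve the ODE.

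Suppose $\mu_N\to\mu$ along a subsequence. Along a further subsequence, the law of $\hat x(t+\cdot)$, with $t$ uniform on $[0,\tau_N]$, converges. The limit is shift-invariant, is carried by limit solutions, and has marginal $\mu$ at time $0$. Finally, Lemma \ref{log} gives $\tau_N\int g_i\,d\mu_N=\log x_i(N)+O(1)$, which is bounded above.
\end{proof}

\section{A local Lyapunov function}\label{sec:lyap}

Fix a reference point $m\in\Delta$, which need not be an equilibrium. For $j\sim i$, put
\[
\kappa_{ij}=\frac1{(m_i+m_j)^2},\qquad \kappa_i=\sum_{j\sim i}\kappa_{ij},\qquad P_{ij}=\frac{\kappa_{ij}}{\kappa_i}.
\]
These numbers lie between $c$ and $C$, and $P$ is the transition matrix of a random walk on $G$. For $x\in\Delta$, write $\delta=x-m$ and $s_{ij}=\delta_i+\delta_j$. Then
\begin{equation}\label{identity}
g_i(x)-g_i(m)=-\sum_{j\sim i}\kappa_{ij}s_{ij}\Big(1-\frac{s_{ij}}{x_i+x_j}\Big).
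\end{equation}
In particular,
\begin{equation}\label{linear}
\Big|g_i(x)-g_i(m)+\sum_{j\sim i}\kappa_{ij}s_{ij}\Big|\le2\sum_{j\sim i}\kappa_{ij}s_{ij}^2.
\end{equation}
We use the convex functions
\[
\Psi(a)=\cosh(8a)-1,\qquad \psi(a)=\Psi(\max\{a,0\}),
\]
and we write $R(a,b)=\psi(b)-\psi(a)-\psi'(a)(b-a)\ge0$.

\begin{lemma}\label{local}
Let $x,m\in\Delta$, $i\in V$, $\sigma=\pm1$ and $\theta\in\R$. Put $a=\theta+\sigma\delta_i$ and $b_j=\theta-\sigma\delta_j$. Then
\begin{equation}\label{onesided}
\sigma\psi'(a)\big(g_i(x)-g_i(m)\big)\le\sum_{j\sim i}\kappa_{ij}\big[\psi(b_j)-\psi(a)-c\,R(a,b_j)\big].
\end{equation}
Consequently,
\begin{equation}\label{twosided}
\Psi'(\delta_i)\big(g_i(x)-g_i(m)\big)\le\sum_{j\sim i}\kappa_{ij}\big[\Psi(\delta_j)-\Psi(\delta_i)-c\,s_{ij}^2\big].
\end{equation}
The inequalities defining $\Delta$ are needed only at $i$, at its neighbors and on the edges at $i$.
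\end{lemma}

\begin{proof}
Fix $j\sim i$, and let $t=a-b_j=\sigma s_{ij}$, $q=s_{ij}/(x_i+x_j)$ and $R=R(a,b_j)$. By (\ref{identity}), the contribution of $j$ to the left side of (\ref{onesided}) is
\[
\kappa_{ij}\psi'(a)(-t+tq)=\kappa_{ij}\big[\psi(b_j)-\psi(a)-R+\psi'(a)\,tq\big].
\]
It suffices to show that $\psi'(a)\,tq\le(1-c)R$. We use the fact that $e^{-8a}\psi'(a)$ is nondecreasing in $a$.

If $t<0$, then
\[
R\ge\psi'(a)\int_0^{|t|}(e^{8r}-1)\,dr\ge4t^2\psi'(a).
\]
Since $|q|\le2|t|$, we get $\psi'(a)\,tq\le R/2$.

If $t>0$, then the inequality $1-e^{-z}\le2z/(2+z)$, valid for $z\ge0$, gives
\[
R\ge\psi'(a)\int_0^t(1-e^{-8r})\,dr\ge\frac{4t^2}{1+4t}\,\psi'(a).
\]
Either $q<0$, or $q=t/(m_i+m_j+t)\le2t/(1+2t)$. In both cases $\psi'(a)\,tq\le\frac{1+4t}{2+4t}R$. As $t\le2M$, this proves (\ref{onesided}) with $c=1/(2+8M)$.

For (\ref{twosided}), take $\theta=0$ and add the inequalities for $\sigma=\pm1$. Here $\Psi(a)=\psi(a)+\psi(-a)$ and $\Psi''\ge64$, so the two terms $R$ add up to at least $32s_{ij}^2$.
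\end{proof}

We now transfer (\ref{twosided}) to the urn. Let $m=w$ be a non-unstable equilibrium, and define
\[
H_i(y)=\int_{w_i}^y\Psi'(t-w_i)\,\frac{dt}t\ \ge\ \frac{\Psi(y-w_i)}M,\qquad 0<y\le M.
\]
With $\Psi'(a)$ replaced by $a$, this would be the relative entropy behind the argument of \cite{CL}. Evaluating $\delta$ and $s$ at $x(n)$, put
\[
h_i(n)=\E H_i(x_i(n)),\qquad f_i(n)=\E\Psi(\delta_i),\qquad e_i(n)=\sum_{j\sim i}P_{ij}\,\E s_{ij}^2.
\]

\begin{lemma}\label{drift}
Suppose that $x_i(0)\le M$ for all $i$, and that $x_i(0)+x_j(0)\ge\frac12$ outside a finite set $E_0$ of edges. Then
\begin{equation}\label{drifteq}
h_i(n+1)-h_i(n)\le\gamma_n\kappa_i\big(Pf(n)-f(n)-c\,e(n)\big)_i+r_i(n),
\end{equation}
where $r_i(n)\ge0$ and $\sum_nr_i(n)<\infty$. If $i$ lies on no edge of $E_0$, then
\[
\sum_nr_i(n)\le C\Big(\frac1{n_0}+\frac{w_i}{B_i(0)}\Big).
\]
\end{lemma}

\begin{proof}
Suppose first that $i$ lies on no edge of $E_0$. We have $H_i''(t)\le C(1/t+w_i/t^2)$ on $(0,M]$, and $x_i(n+1)\ge x_i(n)/2$. By Taylor's formula and (\ref{sa}), the conditional mean of the increment of $H_i$ is at most
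\[
\gamma_n\Psi'(\delta_i)g_i(x)+C\gamma_n^2\,\E[I_i^2+x_i^2\,|\,\mathcal F_n]\Big(\frac1{x_i}+\frac{w_i}{x_i^2}\Big),
\]
with all quantities taken at time $n$. Note that $\Psi'(\delta_i)g_i(w)\le0$, because $g_i(w)<0$ forces $w_i=0$. So (\ref{twosided}) bounds the first term.

Since $\E[I_i^2|\mathcal F_n]\le Cx_i$ and $\gamma_n/x_i\le1/B_i$, the second term is at most $C\gamma_n^2+Cw_i\E[I_i^2/B_i^2|\mathcal F_n]$. We take its expectation as $r_i(n)$ and apply (\ref{squares}).

On $E_0$ we have $x_i(n)+x_j(n)\ge\frac12$ for $n\ge n_0$. For the remaining vertices it is therefore enough to enlarge $r_i(n)$ for $n<n_0$.
\end{proof}

\section{Stationary solutions: Proof of Theorem \ref{limitset}}\label{sec:stationary}

By Lemma \ref{empirical}, the theorem follows from the next proposition. Indeed, the proposition shows that all limit points of $(\mu_N)$ are carried by $\Lambda$, and hence that $\int|F_i|\,d\mu_N\to0$ for each $i$.

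\begin{proposition}\label{stationary}
Every stationary solution is almost surely constant in time.
\end{proposition}

\begin{proof}
By ergodic decomposition, we may assume that the stationary solution $y$ is ergodic. Then the set $V_0=\{i:y_i\equiv0\}$ is deterministic. We will repeatedly use the following fact: if $U(t)$ is a real stationary process whose paths are Lipschitz with a deterministic constant, then $\E[U(1)-U(0)]=0$. This holds without integrability of $U(0)$, as one sees by truncating $U$.

\smallskip
\emph{Step 1: a subharmonic function.} Let $m_i$ be the minimizer of $a\mapsto\E\Psi(y_i(0)-a)$, that is,
\[
m_i=\frac1{16}\log\frac{\E e^{8y_i(0)}}{\E e^{-8y_i(0)}}.
\]
This expression is monotone in $y_i(0)$. It turns into $\frac12-m_i$ when $y_i(0)$ is replaced by $\frac12-y_i(0)$. Hence $m\in\Delta$, and we use $m$ as the reference point. Evaluating $\delta$ and $s$ at $y(0)$, let
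\[
f_i=\E\Psi(\delta_i),\qquad e_i=\sum_{j\sim i}P_{ij}\,\E s_{ij}^2.
\]

For $i\notin V_0$, the stationary process $\int_1^{y_i(t)}\Psi'(a-m_i)\,da/a$ has the bounded derivative $\Psi'(y_i(t)-m_i)g_i(y(t))$. Therefore $\E[\Psi'(\delta_i)g_i(y(0))]=0$. The same holds for $i\in V_0$, where $\delta_i=0$. Moreover $\E\Psi'(\delta_i)=0$, by the choice of $m_i$. So the left side of (\ref{twosided}) has mean zero, and
\begin{equation}\label{subharm}
f+c\,e\le Pf.
\end{equation}
Since $f$ is bounded, $\Phi=\sum_{n\ge0}P^ne$ is finite. In particular, $P^ne\to0$ and $P^n\Phi\to0$ pointwise.

\smallskip
\emph{Step 2: comparison with a translate.} Fix $r>0$, and let $z_i=y_i(r)-y_i(0)$ and $\zeta_i=\E|z_i|$. We claim that
\begin{equation}\label{kruzkov}
\zeta\le P\zeta+4e,\qquad \zeta\le Cr\sqrt e.
\end{equation}
Both inequalities are trivial on $V_0$, so let $i\notin V_0$. The stationary process $|\log y_i(t+r)-\log y_i(t)|$ is Lipschitz, and differentiating it gives
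\[
\E\big[\sgn(z_i)\big(g_i(y(r))-g_i(y(0))\big)\big]=0.
\]
Apply (\ref{linear}) to $y(r)$ and to $y(0)$, and use $\sgn(z_i)(z_i+z_j)\ge|z_i|-|z_j|$. This gives the first inequality in (\ref{kruzkov}).

For the second, stationarity of $\log y_i$ gives $\E g_i(y(0))=0$. Hence, by (\ref{identity}),
\[
\E|g_i(y(0))|\le2\,\E|g_i(y(0))-g_i(m)|\le C\sqrt{e_i}.
\]
Since $\zeta_i\le Mr\,\E|g_i(y(0))|$, the claim follows.

Iterating the first inequality in (\ref{kruzkov}) and then using the second, we obtain $\zeta\le Cr\sqrt{P^ne}+4\Phi$ for every $n$. Thus $\zeta\le4\Phi$, a bound that does not depend on $r$.

\smallskip
\emph{Step 3: conclusion.} Averaging over $r$ and applying the ergodic theorem gives $\E|y_i(0)-\E y_i(0)|\le4\Phi_i$. By the choice of $m_i$,
\[
f_i\le\E\Psi\big(y_i(0)-\E y_i(0)\big)\le C\Phi_i.
\]
Now (\ref{subharm}) gives $f\le P^nf\le CP^n\Phi\to0$. Hence $f=0$, and $y\equiv m$ almost surely.
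\end{proof}

\section{The convergence criterion: Proof of Theorem \ref{main}}\label{sec:main}

We take $M=D+1$. Fix a non-unstable equilibrium $w$. We use it both in Definition \ref{bb} and as the reference point, so that $(X_n)$ has transition matrix $P$. Note that $k_iw_i=0$ for all $i$. The theorem follows from three lemmas.

\begin{lemma}\label{escape}
Let $\mu$ be a probability measure on $\Lambda$ that satisfies (\ref{meang}). If $\mu$ is not the point mass at $w$, then $G$ is balanced-bipartite at infinity.
\end{lemma}

\begin{lemma}\label{second}
If $G$ is balanced-bipartite at infinity, then there is a non-unstable equilibrium other than $w$.
\end{lemma}

\begin{lemma}\label{track}
Suppose that $B_i(0)\le Mn_0$ for all $i$, and that $B_i(0)=\lfloor n_0w_i\rfloor+1$ outside a finite set. Then for every vertex $o$,
\[
\limsup_{N\to\infty}\frac1{\tau_N}\sum_{n<N}\gamma_n\,\E(x_o(n)-w_o)^2\le\frac C{n_0}.
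\]
\end{lemma}

\begin{proofof}{Theorem \ref{main}}
Lemma \ref{second} shows that (b) implies (a). The point mass at a non-unstable equilibrium satisfies (\ref{meang}), so Lemma \ref{escape} shows that (a) implies (b).

Assume (a), and take any initial configuration. By Lemma \ref{empirical} and Proposition \ref{stationary}, almost surely every limit point of $(\mu_N)$ satisfies the hypotheses of Lemma \ref{escape}. It is therefore the point mass at $w$. This is convergence to $w$ in logarithmic density, and (c) follows.

Assume finally that (b) fails. Take non-unstable equilibria $w,w'$ and a vertex $o$ with $4\rho=|w_o-w'_o|>0$. Let $w^l=w$ for odd $l$, and $w^l=w'$ for even $l$. We construct initial configurations $B^l$ and times $N_1<N_2<\cdots$ by induction.

Put $B^l_i=\lfloor n_0w^l_i\rfloor+1$, except that for $l\ge2$ we keep $B^l=B^{l-1}$ on the ball of radius $N_{l-1}$ around $o$. Let $\mathcal A_N=\tau_N^{-1}\sum_{n<N}\gamma_nx_o(n)$. By Lemma \ref{track} and Jensen's inequality, we can choose $N_l$ so that the urn started from $B^l$ satisfies
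\begin{equation}\label{stage}
\E(\mathcal A_{N_l}-w_o^l)^2\le C/n_0.
\end{equation}
The configurations $B^l$ converge to a bounded configuration. The law of $\mathcal A_N$ depends only on the initial configuration within distance $N$ of $o$. So for the limit configuration, (\ref{stage}) holds for all $l$. By Chebyshev's inequality,
\[
\P\big[|\mathcal A_{N_l}-\mathcal A_{N_{l+1}}|<2\rho\big]\le\frac{2C}{n_0\rho^2}\qquad\text{for all }l.
\]
By Fatou's lemma, the same number bounds the probability that $\mathcal A_N$ converges, and hence the probability of convergence in logarithmic density. It is at most $\varepsilon$ when $n_0$ is large. In particular, (c) fails.
\end{proofof}

It remains to prove the three lemmas.

\begin{proofof}{Lemma \ref{escape}}
Let $x$ have law $\mu$. For $\sigma=\pm1$ put $f_i^\sigma=\int\psi(\sigma\delta_i)\,d\mu$, and let $f=f^++f^-$. With $\theta=0$, the left side of (\ref{onesided}) is $\sigma\psi'(\sigma\delta_i)(g_i(x)+k_i)$.

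Since $x$ is an equilibrium, $g_i(x)\ne0$ forces $\delta_i=-w_i$. Also, $k_i\ne0$ forces $\delta_i=x_i$. So this left side equals $k_i\psi'(x_i)$ when $\sigma=1$, and $-\psi'(w_i)g_i(x)$ when $\sigma=-1$. By (\ref{meang}), its mean is nonnegative in both cases. Using also (\ref{twosided}) and $\psi'(x_i)\ge x_i$, we get
\begin{equation}\label{mixture}
f^\sigma\le Pf^{-\sigma},\qquad f+c\int q\,d\mu\le Pf,\qquad\text{where}\quad q_i=k_ix_i+\sum_{j\sim i}P_{ij}s_{ij}^2.
\end{equation}

By assumption, $f_o^\sigma>0$ for some $o$ and $\sigma$. Start the walk at $o$, independently of $x$, and let
\[
\sigma_n=(-1)^n\sigma,\qquad \xi_n=\sigma_n\delta_{X_n},\qquad \omega=\liminf_{n\to\infty,\ \sigma_n=-1}w_{X_n}.
\]
Since $f$ is bounded, (\ref{mixture}) shows that $\sum_nq_{X_n}$ has finite expectation. It also shows that $f^{\sigma_n}_{X_n}=\int\psi(\xi_n)\,d\mu$ is a bounded submartingale. Its limit is therefore positive with positive probability.

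Consider a path of the walk for which the limit is positive. When $\sigma_n=-1$ we have $\xi_n\le w_{X_n}$, and so $\omega>0$. By the reverse Fatou lemma, $\limsup\xi_n>0$ for a set of $x$ of positive $\mu$-measure. By Fubini's theorem, we can now fix $\theta\in(0,1)$ and one equilibrium $x$ such that $\E\sum_nq_{X_n}<\infty$ and the event
\[
\mathcal E=\{\omega>3\theta,\ \limsup\xi_n>2\theta\}
\]
has positive probability.

We claim that almost surely on $\mathcal E$, $\xi_n\ge\theta$ for all large $n$. The increments of $\xi$ are $\xi_{n+1}-\xi_n=-\sigma_ns_{X_nX_{n+1}}$. Their squares have summable expectations, so they tend to zero. At a vertex with $x_i\ge\theta$ we have $g_i(x)=0$, and (\ref{linear}) gives $|\sum_jP_{ij}s_{ij}|\le Cq_i/\theta$. Hence the series
\begin{equation}\label{series}
\sum_n1_{\{x_{X_n}\ge\theta\}}(\xi_{n+1}-\xi_n)
\end{equation}
is the sum of an $L^2$-bounded martingale and an absolutely convergent series. It converges almost surely.

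On $\mathcal E$, for large $n$, the condition $\xi_n\in[\theta,2\theta]$ implies $x_{X_n}=w_{X_n}+\sigma_n\xi_n\ge\theta$. If the claim failed, $\xi$ would cross $[\theta,2\theta]$ downwards infinitely often. Each crossing would contribute a block of consecutive terms of (\ref{series}) with sum at most $-\theta+o(1)$. This contradicts convergence, and proves the claim.

Let $A=\{i:\delta_i\ge\theta\}$ and $B=\{i:\delta_i\le-\theta\}$. On $\mathcal E$, the walk eventually alternates between $A$ and $B$. On $B$ we have $w\ge\theta$ and $k=0$, and on $A$ we have $k\le q/\theta$. So $\sum_nk_{X_n}<\infty$ on $\mathcal E$, as required.
\end{proofof}

\begin{proofof}{Lemma \ref{second}}
Let $A,B$ be as in Definition \ref{bb}, put $\theta=\min\{1,\inf_Bw\}$, and let $\eta>0$. Let $\mathcal E_p$ be the event that the walk alternates between $A$ and $B$ from time $p$ on and $\sum_{n\ge p}k_{X_n}\le\eta$. These events increase with $p$, and one of them has positive probability. By L\'evy's zero-one law and the Markov property, there is $o\in A$ such that the walk started at $o$ satisfies $\P[\mathcal E_0]\ge1-\eta$.

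Let $W\ni o$ be finite. By Lemma \ref{existence}, there is $x$ with $x_i=T_i(x)$ on $W$ and $x=w+\theta1_A-\theta1_B$ outside $W$. We apply (\ref{onesided}) at the vertices of $W$.
\begin{itemize}
\item For $i\in W\cap A$, take $\sigma=-1$. The left side is $-\psi'(\theta-\delta_i)(g_i(x)+k_i)$. This is at least $-Ck_i$, because $g_i(x)\le0$.
\item For $i\in W\cap B$, take $\sigma=1$. Here $k_i=0$, and $g_i(x)\ne0$ forces $\theta+\delta_i=\theta-w_i\le0$. So the left side vanishes.
\end{itemize}
Let $\tau$ be the first time $n$ at which the walk is outside $W$, or breaks the pattern $A,B,A,\dots$, or has $\sum_{l\le n}k_{X_l}>\eta$. It is almost surely finite, because $G$ is infinite. By the two cases above,
\[
\psi\big(\theta-(-1)^n\delta_{X_n}\big)+C\sum_{l<n}k_{X_l},
\]
stopped at $\tau$, is a bounded submartingale. On $\mathcal E_0$, the time $\tau$ is the exit time from $W$, and $(-1)^\tau\delta_{X_\tau}=\theta$. Optional stopping gives $\psi(\theta-\delta_o)\le C\eta$.

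If $\eta$ is small enough, it follows that $x_o\ge w_o+\theta/2$ for every $W$. Letting $W\uparrow V$, we obtain a non-unstable equilibrium with the same property.
\end{proofof}

\begin{proofof}{Lemma \ref{track}}
Lemma \ref{drift} applies. Outside a finite set we have $w_i<x_i(0)\le w_i+1/n_0$, so that $h_i(0)\le C/n_0$ and $w_i/B_i(0)\le1/n_0$. Hence $u_i=h_i(0)+\sum_nr_i(n)$ is finite for all $i$, and is at most $C/n_0$ outside a finite set.

For $0<\lambda\le1$, let
\[
\beta_n=\prod_{l<n}(1-\lambda\gamma_l),\qquad S_i=\lambda\sum_n\gamma_n\beta_{n+1}f_i(n).
\]
The function $S$ is bounded, since $\sum_n\lambda\gamma_n\beta_n=1$. Summation by parts and the bound $h_i\ge f_i/M$ give
\[
\liminf_{N\to\infty}\sum_{n<N}\beta_{n+1}\big(h_i(n+1)-h_i(n)\big)\ge-h_i(0)+S_i/M.
\]
Let $(\mathcal LS)_i=\kappa_i(PS-S)_i$. Multiplying (\ref{drifteq}) by $\beta_{n+1}$ and summing, we obtain
\[
(\lambda/M-\mathcal L)S\le\lambda u.
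\]
The bounded operator $\mathcal L$ generates a continuous-time random walk $(Y_t)$, which we start at $o$. Positivity of its resolvent gives $S_o\le M\,\E u_{Y_\zeta}$, where $\zeta$ is an independent exponential time of rate $\lambda/M$.

The walk $Y$ is irreducible and preserves the counting measure on the infinite set $V$. So $\P[Y_t=i]\to0$ for each $i$, and $\limsup_{\lambda\to0}S_o\le C/n_0$. To finish, take $\lambda=1/\tau_N$. Then $\beta_{n+1}\ge e^{-2}$ for $n<N$, and $\Psi(a)\ge a^2$.
\end{proofof}

\begin{proofof}{Corollary \ref{explicit}}
The conductances lie between $c$ and $C$. So if $G$ is recurrent, then $(X_n)$ is recurrent \cite[Chapter 2]{LP}, and it crosses every edge infinitely often. Definition \ref{bb} then forces $(A,B)$ to be a bipartition and $k$ to vanish. For small $\theta>0$, the point $w+\theta1_A-\theta1_B$ is an equilibrium that is bounded away from zero. Conversely, on a bipartite graph such an equilibrium has $k=0$, and it satisfies Definition \ref{bb}.

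If $G$ is $D$-regular, take $w\equiv D/2$. Then $k=0$ and $(X_n)$ is simple random walk.
\end{proofof}

\section{Ordinary convergence: Proof of Theorem \ref{ordinary}}\label{sec:ordinary}

Write $\overline x_i=\limsup_nx_i(n)$ and $\underline x_i=\liminf_nx_i(n)$. For cases (i)--(iii) we bootstrap these quantities, in the spirit of \cite{CH}.

\begin{lemma}\label{sandwich}
Almost surely, $\overline x\le T(\underline x)$ and $\underline x\ge T(\overline x)$.
\end{lemma}

\begin{proof}
Let $t>T_i(\underline x)$. Then there is $\varepsilon>0$ such that $g_i(x(n))\le-\varepsilon$ for all large $n$ with $x_i(n)\ge t$. Since $\sum\gamma_n=\infty$, Lemma \ref{log} shows that $x_i(n)<t$ infinitely often. It also shows that from any such time to the next, $\log x_i$ rises by at most $o(1)$. Hence $\overline x_i\le t$.

If $0<t<T_i(\overline x)$, then $g_i(x(n))\ge\varepsilon$ for some $\varepsilon>0$ and all large $n$ with $x_i(n)\le t$. The same argument gives $\underline x_i\ge t$.
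\end{proof}

Let $\widetilde G$ be the double cover of $G$. Its vertices are the pairs $(i,\pm)$, and $(i,+)\sim(j,-)$ when $i\sim j$. It consists of two copies of $G$ if $G$ is bipartite, and it is connected otherwise. Let $\widetilde v$ be the lift of $v$, and define $p_{(i,+)}=\overline x_i$ and $p_{(i,-)}=\underline x_i$.

\medskip\noindent{\bf Cases (i) and (iii).}
Condition (iii) plainly rules out Definition \ref{bb}. In both cases, $\widetilde v$ is the only non-unstable equilibrium of $\widetilde G$. This is clear if $G$ is bipartite. Otherwise (iii) passes to the lifted walk, and we apply Theorem \ref{main} to $\widetilde G$.

Write $p\preceq p'$ if $p\le p'$ on the $+$ layer and $p\ge p'$ on the $-$ layer. The map $T$ of $\widetilde G$ preserves this order, and Lemma \ref{sandwich} says that $p\preceq T(p)$. The iterates $T^l(p)$ therefore increase to a fixed point, which must be $\widetilde v$. Hence $p\preceq\widetilde v$, that is, $\overline x\le v\le\underline x$.

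\medskip\noindent{\bf Case (ii).}
By case (i), we may assume that $G$ contains an odd cycle $\Gamma$. Define $d_{(i,+)}=\overline x_i-v_i$ and $d_{(i,-)}=v_i-\underline x_i$. On $\widetilde G$, apply (\ref{onesided}) to $x=p$ and $m=\widetilde v$, with $\theta=0$ and with $\sigma$ the sign of the layer. We may do so because $\overline x_i+\underline x_j\ge1$ on edges.

By Lemma \ref{sandwich}, if $d>0$ at a vertex of the $+$ layer, then $g(p)\ge0\ge g(\widetilde v)$ there. If $d>0$ at a vertex of the $-$ layer, then $g(p)\le0=g(\widetilde v)$ there. So the left side of (\ref{onesided}) is nonnegative, and $\psi(d)$ is a bounded subharmonic function for the lifted walk. This walk is irreducible and recurrent, so $\psi(d)$ is constant. If the constant is zero, we are done. Otherwise there is $\theta>0$ with
\[
\overline x_i=v_i+\theta,\qquad \underline x_i=v_i-\theta\qquad\text{for all }i\in V.
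\]
We show that this is impossible.

In this situation $v\ge\theta$, so $g(v)=0$, and every limit solution satisfies $|y_i(t)-v_i|\le\theta$. We claim that no limit solution $y$ has both of the following properties:
\begin{equation}\label{forbidden}
\begin{gathered}
|y_i(0)-v_i|=\theta\ \text{ for some }i\in\Gamma,\\
g_j(y(0))=0\ \text{ for every }j\in\Gamma\text{ with }y_j(0)=0.
\end{gathered}
\end{equation}
Indeed, for such an $i$ we have $g_i(y(0))=0$. This is assumed if $y_i(0)=0$, and otherwise it holds because $y_i$ has an extremum at time $0$. The numbers $y_i(0)+y_j(0)-v_i-v_j$, for $j\sim i$, are all nonnegative or all nonpositive. As $g_i(y(0))=g_i(v)$, they all vanish. So $y_j(0)-v_j=-(y_i(0)-v_i)$ for all $j\sim i$. Repeating this around the odd cycle gives $\theta=0$, which proves the claim.

If $v_j>\theta$ for all $j\in\Gamma$, then a limit solution with $y_i(0)=\overline x_i$ for some $i\in\Gamma$ satisfies (\ref{forbidden}), a contradiction.

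Otherwise $\sum_{j\in\Gamma}\log x_j(n)$ is unbounded below. Let $y$ be a limit solution along times at which this sum attains its running minimum. Then $\Gamma_0=\{j\in\Gamma:y_j\equiv0\}$ is not empty, and Lemma \ref{log} gives
\[
\sum_{j\in\Gamma}\int_{-r}^0g_j(y(t))\,dt\le0\qquad\text{for all }r>0.
\]
For $j\in\Gamma_0$ we have $v_j=\theta$. Hence $y_j+y_l\le v_j+v_l$ for $l\sim j$, and $g_j(y)\ge0$. For $j\in\Gamma\setminus\Gamma_0$, the integral equals $\log(y_j(0)/y_j(-r))$, which is bounded below in $r$.

It follows that each of the integrals is bounded above in $r$. Thus $y_j(-r)$ stays away from zero for $j\in\Gamma\setminus\Gamma_0$, and $\sum_{j\in\Gamma_0}g_j(y(-r))\to0$ along a sequence $r\to\infty$. A limit point of $y(\cdot-r)$ along this sequence is a limit solution that satisfies (\ref{forbidden}). This contradiction settles case (ii).

\medskip\noindent{\bf Case (iv).}
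Take $n_0=1$ and $M=\max\{b,D+1\}$, and let constants depend also on $\ell$. Let $w$ be any non-unstable equilibrium. Lemma \ref{drift} applies with $E_0=\emptyset$, and $h_i(0)\le C$ because $x_i(0)\ge1$.

Fix $N$, and let $S=\sum_{n<N}\gamma_nf(n)$ and $U=\sum_{n<N}\gamma_ne(n)$. These are bounded functions on $V$. Summing (\ref{drifteq}) gives $S+cU\le PS+C$. Iterating this $\ell$ times, we get
\begin{equation}\label{iterated}
S+c\sum_{l<\ell}P^lU\le\sup S+C.
\end{equation}
Along a closed walk $i=i_0,\dots,i_L=i$ of odd length $L\le\ell$, we have $2\delta_i=\sum_{l<L}(-1)^ls_{i_li_{l+1}}$. Since $\Psi(\delta_i)\le C\delta_i^2$ and $P_{ij}\ge c$ on edges, it follows that $S\le C\sum_{l<\ell}P^lU$.

So (\ref{iterated}) gives $(1+c)\sup S\le\sup S+C$, and $\sup S\le C$ uniformly in $N$. This is the stated bound, with $w$ in place of $v$. In particular, $\sum_n(x_i(n)-w_i)^2/n<\infty$ almost surely. The increments of $x_i(n)$ are $O(1/n)$, so $x_i(n)\to w_i$. Since $w$ was arbitrary, it is the only non-unstable equilibrium, and by Theorem \ref{main} the graph is not balanced-bipartite at infinity. This completes the proof of Theorem \ref{ordinary}.

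\section{Sublinear reinforcement: Proof of Theorem \ref{sublinear}}\label{sec:sub}

Let $q=(1-\alpha)/\alpha$ and $z_i(n)=(B_i(n)/n)^\alpha$. For bounded $z\ge0$, let $T^\alpha_i(z)$ be the unique $t>0$ with
\[
t^q=\sum_{j\sim i}\frac1{t+z_j}.
\]
The map $T^\alpha$ is nonincreasing and bounded by $D^\alpha$. With $Q=\sum_{j\sim i}(t+z_j)^{-2}\le t^{q-1}$, implicit differentiation gives
\[
\sum_{j\sim i}\Big|\frac{\partial T_i^\alpha}{\partial z_j}\Big|=\frac Q{Q+qt^{q-1}}\le\frac1{1+q}=\alpha.
\]
So $T^\alpha$ is a contraction in the supremum norm. It has a unique fixed point, whose coordinates are positive.

We follow the power $B_i^{1-\alpha}$, which is also the variable used in \cite{Qin} for the WARM model. Its increment is $(1-\alpha)I_i/B_i^\alpha+O(I_i^2/B_i^{1+\alpha})$, and the error terms are summable as in (\ref{squares}). The conditional mean of $I_i(n)/B_i(n)^\alpha$ is $n^{-\alpha}J_n$, where $J_n=\sum_{j\sim i}1/(z_i(n)+z_j(n))\le D$.

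The martingale part up to time $n$ has variance $O(n^{1-\alpha})$. By Doob's inequality at dyadic times and the Borel--Cantelli lemma, it is almost surely $o(n^{1-\alpha})$. Thus, almost surely, for every $t>0$,
\begin{equation}\label{subeq}
n^{1-\alpha}\big(z_i(n)^q-t^q\big)=(1-\alpha)\sum_{l=1}^{n-1}l^{-\alpha}(J_l-t^q)+o(n^{1-\alpha}).
\end{equation}

Let $\overline z$ and $\underline z$ be the upper and lower limits of $z(n)$. They are at most $D^\alpha$. If $t>T_i^\alpha(\underline z)$, the summand in (\ref{subeq}) is negative for all large $l$ with $z_i(l)\ge t$. Subtract from (\ref{subeq}) the same identity at the last large time before $n$ at which $z_i<t$, or at a fixed large time if there is none. This shows that $\overline z_i\le t$.

Hence $\overline z\le T^\alpha(\underline z)$, and symmetrically $\underline z\ge T^\alpha(\overline z)$. Therefore $\|\overline z-\underline z\|_\infty\le\alpha\|\overline z-\underline z\|_\infty$. So $z(n)$ converges, and its limit is the fixed point of $T^\alpha$. This proves Theorem \ref{sublinear}.

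\section{The remaining cases}\label{sec:open}

Theorem \ref{main} decides convergence in logarithmic density on every graph of bounded degree. For ordinary convergence, one family is left: the transient non-bipartite graphs that are not balanced-bipartite at infinity and satisfy neither (iii) nor (iv) of Theorem \ref{ordinary}. We do not know whether the exceptional times can really occur on such graphs. The obstacle is that a bin with $v_i>0$ may fall far behind and then need a long time to recover. Inequality (\ref{meang}) controls such episodes only on average.

Finally, the negative part of Theorem \ref{main} concerns a suitably chosen bounded initial configuration. It does not decide what happens from a prescribed one, such as one ball in every bin. For those configurations, Theorem \ref{limitset} still shows that the urn is close to the set of equilibria at most times.

\end{document}
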